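# Two Limits Are Sufficient and Necessary for Computing Topological Pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological pressure $P(q)$ of a chaotic system is often read off from the growth of a moment of the stretching factor along one trajectory. Outside hyperbolic systems this rests on an unproved assumption. We give a modified average which converges to $P(q)$ for every real $q$ and every smooth system on a closed manifold with a dense trajectory. It involves two successive limits, and we prove that this number is optimal. For each $q>0$, $q\neq1$, every single-trajectory estimator with one limit fails for some ergodic Hamiltonian flow with three degrees of freedom. The usual moment formula fails even for ergodic real-analytic flows. For the remaining $q$, one limit is enough.

---

The topological pressure (TP) collects the entropies and the fluctuations of the stretching rates of a dynamical system into one function $P(q)$. Pollner and Vattay [1], building on Ref. [2], proposed to obtain it without symbolic dynamics from a generalized correlation function, which can be averaged along one ergodic trajectory. They derived the method for Axiom A systems and argued that the leading rate remains correct in general. For hyperbolic systems, integral formulas of this type are known rigorously [3,4]. Without hyperbolicity, the case $q=0$ was settled for $C^\infty$ maps by Kozlovski [5], following Przytycki, Newhouse [6] and Yomdin [7]. Zang [8] recently treated $q=0$ for surface diffeomorphisms of finite smoothness and large entropy. Gelfert [9] expressed $P(1)$ as a supremum of pressures of continuous potentials.

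In this Letter we give a method valid for all $q$, without hyperbolicity, and determine how many limits any such method must take. Counting limits is the viewpoint used for Koopman spectra in Ref. [10]. Obstructions to a single limit are known for the entropy of continuous maps [11] and in the statistics of general ergodic processes [12]. The obstruction found here occurs among smooth ergodic Hamiltonian flows, where the entropy itself needs only one limit. The convergence proof (Theorem 1) combines the ideas of Refs. [5,9]. The main work lies in the optimality statements (Theorems 2 and 3).

Let $f$ be a $C^\infty$ diffeomorphism of a closed connected Riemannian manifold $M$. For a flow, $f$ is the time-one map. If $s_i$ are the singular values of $D_xf^n$, put
$$W_n(x)=\prod_i\max(1,s_i),\qquad \psi_n=\frac1n\log W_n .$$
Thus $W_n$ is the largest stretching factor of a volume element of any dimension, and it is submultiplicative. For an invariant probability $\mu$, the sum of the positive Lyapunov exponents is $\chi(\mu)=\lim_n\int\psi_n\,d\mu=\inf_n\int\psi_n\,d\mu$. Zeta functions need not exist in this generality, so we use the variational definition
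$$P(q)=\sup_\mu\{h(\mu)-q\chi(\mu)\},\tag{1}$$
where $h$ is the metric entropy. The supremum may be restricted to ergodic $\mu$. Our sign is opposite to that of Ref. [1].

The volume version of the correlation function of Ref. [1] is
$$Z_n(q)=\int_M W_n^{1-q}\,dx .\tag{2}$$
Here one power of $W_n$ converts volume into a count of trajectories, while $W_n^{-q}$ is their weight. We keep the first factor and evaluate the second on blocks of a fixed length $m$. With $S_n\psi=\sum_{j<n}\psi\circ f^j$, define
$$C_{m,n}(q)=\int_M W_n\,e^{-qS_n\psi_m}\,dx .\tag{3}$$

**Theorem 1.** *For every real $q$, the limit $P_m(q)=\lim_n\frac1n\log C_{m,n}(q)$ exists, and $P_m(q)\to P(q)$ as $m\to\infty$. For $q\ge0$,*
$$P_m(q)\le P(q)\le\liminf_n\tfrac1n\log Z_n(q).$$
*For $q\le0$, $\frac1n\log Z_n(q)\to P(q)$.*

The proof uses two local estimates, of the kind found in Refs. [5,6]. Let $B_n(x,\delta)$ be the set of points whose orbits stay $\delta$-close to that of $x$ up to time $n$.

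**Lemma 1.** *Let $\varepsilon>0$.*

*(a) There are $\delta,C>0$ such that $\int_{B_n(x,\delta)}W_n\,dx\le Ce^{\varepsilon n}$ for all $x$ and $n$.*

*(b) For ergodic $\mu$ there is a set $\Delta$ with $\mu(\Delta)>3/4$ and the following property. For every $\delta>0$, all large $n$ and all $x\in\Delta$, the ball $B_n(x,\delta)$ contains a set of volume at least $e^{-n(\chi(\mu)+\varepsilon)}$ on which $W_n\ge e^{n(\chi(\mu)-\varepsilon)}$.*

*Proof.* (a) Yomdin's theorem [7] provides an order $r$ and constants $\delta,C$ with this property. If $\varsigma:[0,1]^k\to M$ has $C^r$ norm at most one, the $k$-volume of $f^n\circ\varsigma$ over $\varsigma^{-1}B_n(x,\delta)$, counted with multiplicity, is at most $Ce^{\varepsilon n}$. In a fixed finite atlas, $W_n$ is bounded by a constant times the sum of the Jacobians of $f^n$ along the coordinate planes of all dimensions. Apply the theorem to each such plane and integrate over its parallel translates.

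(b) Use Lyapunov charts [13] with a parameter $\gamma\ll\varepsilon$. The chart at a typical point $x$ has radius $1/l(x)$, where $l\ge1$ changes by at most a factor $e^\gamma$ per iterate. Its distortion is $O(l(x))$. In these charts the derivative of $f$ has Lipschitz constant at most $l(x)$. At the origin it preserves the Oseledets spaces and stretches each at its Lyapunov rate, up to a factor $e^{\pm\gamma}$. Let $\Delta=\{l\le l_0\}$ with $l_0$ large.

Write the coordinates as $(u,v)$, where $u$ spans the directions with positive exponents, and put $r=e^{-3\gamma n}$. In the boxes $|u|,|v|\le r$ along the first $n$ iterates, the derivative differs from its value at the origin by $O(e^{-2\gamma n})$.

Start from a disc $\{|u|\le r,\ v=v_0\}$ with $|v_0|\le re^{-2\gamma n}$. Iterate it, cutting back to $|u|\le r$ after each step. Since $u$ is expanded and dominates $v$, each step produces a graph over the whole ball $|u|\le r$, of slope $O(e^{-2\gamma n})$. The graph stays in the box, because $|v_{j+1}|\le e^\gamma|v_j|+O(re^{-2\gamma n})$ gives $|v_j|=o(r)$ for $j\le n$.

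The Jacobian of $u_0\mapsto u_n$ is $e^{n(\chi+O(\gamma))}$. The surviving part of the disc therefore has volume $e^{-n(\chi+O(\gamma))}$, and $W_n\ge e^{n(\chi-O(\gamma))}$ on it. Integrate over $v_0$. The charts change these estimates only by factors $e^{O(\gamma n)}$. If there is no positive exponent, use the box $|v|\le re^{-2\gamma n}$ and $W_n\ge1$. ∎

*Proof of Theorem 1.* We first show that, for continuous $\psi$,
$$\lim_n\frac1n\log\int W_ne^{S_n\psi}\,dx=\sup_\mu\Big\{h(\mu)+\int\psi\,d\mu\Big\}.\tag{4}$$
Take $\delta$ so small that Lemma 1(a) holds and $\psi$ varies by less than $\varepsilon$ on $\delta$-balls. Cover $M$ by the balls $B_n(x,\delta)$ around a maximal $(n,\delta)$-separated set. The integral is at most $Ce^{2\varepsilon n}\sum_xe^{S_n\psi(x)}$, and the variational principle gives the upper bound.

For the lower bound, fix an ergodic $\mu$. By Katok's entropy formula [14], for small $\delta$ and large $n$, every set of measure above $1/2$ contains at least $e^{n(h(\mu)-\varepsilon)}$ points with disjoint balls $B_n(x,\delta)$. Apply this to the points of $\Delta$ at which $|S_n\psi/n-\int\psi\,d\mu|<\varepsilon$, and sum the contributions given by Lemma 1(b). This proves (4). The same sum gives
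$$\liminf_n\tfrac1n\log Z_n(q)\ge P(q)\qquad(q\le1).\tag{5}$$

By (4), $P_m(q)=\sup_\mu\{h(\mu)-q\int\psi_m\,d\mu\}$. Cutting an orbit into blocks of length $m$ and averaging over the $m$ possible offsets gives
$$\log W_n\le S_n\psi_m+c_m,\tag{6}$$
with $c_m$ independent of $n$.

Let $q\ge0$. Since $\int\psi_m\,d\mu$ is at least $\chi(\mu)$ and tends to it, we have $P_m\le P$ and $P_m\to P$. By (6), $Z_n\ge e^{-qc_m}C_{m,n}$, which gives the remaining inequality.

Let $q<0$. Then $P_m\ge P$. Entropy is upper semicontinuous for $C^\infty$ maps [15], so $P_m$ is attained at some $\mu_m$. Pass to a subsequence along which $P_m$ tends to its upper limit and $\mu_m\to\mu$. By (6), $\int\psi_m\,d\mu_m\le\int\psi_k\,d\mu_m+c_k/m$. Hence $\limsup P_m\le h(\mu)-q\int\psi_k\,d\mu$ for every $k$, and $P_m\to P$. Finally, (6) gives $Z_n\le e^{|q|c_m}C_{m,n}$ for $q\le0$. Together with (5), this proves the last assertion. ∎

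For an ergodic volume preserving system, (3) can be measured as a time average, as in Ref. [1]. That would add a third limit, which can be avoided.

Let the trajectory be dense in $M$. Take its first $T$ points, or for a flow its points at the multiples of $1/T$ in $[0,T]$. Let $\delta_T$ be the covering radius of this finite set, and let $v_y$ be the volume of the Voronoi cell of its point $y$. With $n=\lfloor\sqrt{\log(1/\delta_T)}\rfloor$, put
$$\widehat P_{m,T}(q)=\frac1n\log\sum_yv_y\,W_n(y)\,e^{-qS_n\psi_m(y)}.\tag{7}$$
The logarithm of the integrand in (3) has Lipschitz constant at most $e^{Cn}$, where $C$ depends on $f,m,q$. Since $\delta_T\le e^{-n^2}$, the ratio of the sum to the integral tends to one. Thus
$$P(q)=\lim_{m\to\infty}\lim_{T\to\infty}\widehat P_{m,T}(q)\tag{8}$$
for every dense trajectory and every real $q$. Only the trajectory and its stability matrices are used.

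For $q\le0$, the same quadrature applied to (2) gives $P(q)$ in one limit. For volume preserving systems $P(1)=0$, by Ruelle's inequality and Pesin's formula. We now show that all other values of $q$ require both limits. Ergodicity always refers to the Liouville measure on the energy shell.

**Theorem 2.** *Fix $d\ge3$ and one of the ranges $0<q<1$, $q>1$. There is a real-analytic family of Hamiltonian flows with $d$ degrees of freedom on a compact regular energy shell $M$, indexed by $\xi$ in an open subset of $\mathbb R^5$, with the following properties. The set $G$ of ergodic parameters is a dense $G_\delta$, and:*

*(a) Let $q$ be in the range. If $Q_n(\xi)$ are real random variables whose laws depend weakly continuously on $\xi$, then for some $\xi\in G$ they do not converge in probability to $P(q)$.*

*(b) For a residual set of $\xi\in G$, $\ \limsup_n\frac1n\log Z_n(q)>P(q)$ for all $q$ in the range.*

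In the $C^\infty$ class no continuity of the estimator is needed. Call the *record up to time $T$* the trajectory on $[0,T]$, started from the Liouville measure, together with all derivatives of the vector field along it.

**Theorem 3.** *Let $d\ge3$, $q>0$ and $q\ne1$. For each $T\in\mathbb N$, let $Q_T$ be any Borel function of the record up to time $T$. There is an ergodic $C^\infty$ Hamiltonian flow with $d$ degrees of freedom on the shell $M$ for which $Q_T$ does not converge in probability to $P(q)$.*

In our examples, an area preserving surface flow controls the speed of a chaotic flow. The speed most favorable to (1) occurs at the saddles of the surface flow. A measure sitting on a saddle pays for its positive exponent. A nonatomic measure that spends almost all its time near the saddles pays nothing. We show that such measures can be created and destroyed by arbitrarily small perturbations, within the ergodic class.

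We begin with the return maps. For $\lambda\in\mathbb R_+^4$, let $E_\lambda$ exchange consecutive intervals $I_1,\dots,I_4$ of lengths $\lambda_i$, placing them in the order $4,2,1,3$. Write $|\lambda|=\sum\lambda_i$. On the circle of length $|\lambda|$, this map interchanges $I_1$ and $I_2$ and then rotates by $\lambda_4$. Its singular points are $0$, $\lambda_1$ and $\lambda_1+\lambda_2$. Put
$$\rho(y)=1+\log^+\big(1/\operatorname{dist}(y,\text{singular points})\big).$$
The parameters for which $E_\lambda$ is minimal and uniquely ergodic have full measure [16] and are residual [17]. The next lemma builds on Keane's non-uniquely ergodic examples [18].

**Lemma 2.** *For every $K>0$ there is a dense set of $\lambda$ with the following properties. The map $E_\lambda$ is minimal, Lebesgue measure is ergodic, and there is an invariant probability $\nu$ with $K<\int\rho\,d\nu<\infty$.*

*Proof.* Say that a matrix $A$ *describes an induction* if the following holds for all $\lambda'\in\mathbb R_+^4$. The map $E_{A\lambda'}$ induces $E_{\lambda'}$ on a subinterval, possibly with reversed orientation. The towers over the four induced intervals $I'_j$ fill the whole interval, and the $j$-th tower visits $I_i$ exactly $A_{ij}$ times.

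Fix an open set $O$ of parameters. The cones of Rauzy induction shrink to a ray for almost every parameter, and Rauzy classes are strongly connected [16,19]. Hence there are $\lambda_*\in O$ and a matrix $A_0$ describing an induction, without reversal, such that every vector of $A_0\mathbb R_+^4$ with norm $|\lambda_*|$ lies in $O$.

Let $N\ge2$ be an integer and $N_k=8^{k-1}N$. By Ref. [18], the matrices
$$A_k=\begin{pmatrix}0&0&1&1\\4N_k-1&4N_k&0&0\\N_k&N_k&N_k-1&N_k\\1&1&1&1\end{pmatrix},\qquad k\ge1,$$
also describe inductions. Each product $A_kA_{k+1}$ has positive entries.

Let $\mathcal C$ be the compact convex set of sequences of nonnegative vectors $x^{(0)},x^{(1)},\dots$ satisfying $x^{(k-1)}=A_kx^{(k)}$ and $|A_0x^{(0)}|=1$. All these vectors are in fact positive. For $x\in\mathcal C$, set $\lambda=|\lambda_*|A_0x^{(0)}\in O$.

At every level $k$, the map $E_\lambda$ has four towers, with heights at least $2^k$ and floor lengths $|\lambda_*|x^{(k)}_j$. These lengths tend to zero, and each tower of level $k+2$ visits every floor of level $k$. So $E_\lambda$ is minimal.

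Its invariant probabilities correspond affinely and bijectively to the points $y\in\mathcal C$, each floor of the $j$-th tower of level $k$ receiving mass $y_j^{(k)}$ [16,18]. Lebesgue measure corresponds to $x$. It is therefore ergodic when $x$ is an extreme point of $\mathcal C$.

For $z=A_kz'$ we have two implications:
$$z'_2\ge\tfrac12|z'|\ \Rightarrow\ z_2\ge\tfrac12|z|,\qquad\quad
z'_1+z'_2\le\frac{2|z'|}{N_{k+1}}\ \Rightarrow\ z_1+z_2\le\frac{2|z|}{N_k}.$$
The first follows from $z_2\ge2N_k|z'|$ and $z_1+z_3+z_4\le(N_k+2)|z'|$. The second follows from $z_1+z_2\le|z'|+4N_k(z'_1+z'_2)\le2|z'|$ and $|z|\ge N_k|z'|$.

By compactness, there are $y,x\in\mathcal C$ with
$$y^{(0)}_2\ge\tfrac12|y^{(0)}|,\qquad x^{(0)}_1+x^{(0)}_2\le2|x^{(0)}|/N .$$
The second condition is linear, so $x$ can be chosen extreme. Use this $x$ to define $\lambda$, and let $\nu$ correspond to $y$.

To bound $\int\rho\,d\nu$ from below, consider the tower of level zero over $I'_2$. One of its floors has a singular left endpoint. Indeed, the induced map is discontinuous at the common endpoint $a$ of $I'_1$ and $I'_2$, and both one-sided limits lie in the interior of the inducing interval. If the orbit of $a$ avoided the singular points until the smaller of the two return times, a whole neighborhood of $a$ would return at that time by one translation. This contradicts the discontinuity.

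That floor has length at most $2|\lambda_*|/N$. Its $\nu$-mass is at least $1/(2h_0)$, where $h_0$ is the largest column sum of $A_0$. Hence
$$\int\rho\,d\nu\ge\frac1{2h_0}\log\frac{N}{2|\lambda_*|},$$
which exceeds $K$ for large $N$.

Now fix $N$. We have $x_j^{(k)}\ge|x^{(k+2)}|$ and $|x^{(k-1)}|\le6N_k|x^{(k)}|$. So every floor of level $k\ge1$ has length at least $e^{-Ck^2}$, and its mass is at most $2^{-k}$. An arc shorter than $e^{-Ck^2}$ meets at most two such floors, so it has mass at most $2^{1-k}$. It follows that $\int\rho\,d\nu\le C'\sum_k(k+1)^22^{-k}<\infty$. ∎

We next realize $E_\lambda$ on a surface. Take a flat torus whose vertical flow returns to a horizontal circle $\Gamma$ by the rotation through $\lambda_4$. Cut a horizontal slit above $I_1\cup I_2$, and reglue its sides with these two intervals interchanged. This gives a Riemann surface $\Sigma$ of genus two with one cone point of angle $6\pi$. The return map to $\Gamma$ is now $E_\lambda$.

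The differential of the horizontal coordinate is a closed form. Near the cone point it equals $d\operatorname{Im}z^3$ in a suitable holomorphic coordinate. We break up this zero, in the manner of Ref. [20], by replacing $\operatorname{Im}z^3$ with
$$\operatorname{Im}z^3-\epsilon\,\zeta(z)\operatorname{Im}z,$$
where $\zeta$ is a cutoff equal to one near $0$ and supported in a small disc missing $\Gamma$.

For small $\epsilon>0$, the resulting form $\eta_*$ has exactly two zeros. They are nondegenerate saddles at $z=\pm\sqrt{\epsilon/3}$, joined by a leaf which we call the connection. The zero level still divides the disc into six sectors without critical points. Every regular leaf thus enters and leaves the disc at the same points as before, and the return map is unchanged.

Fix an analytic metric and an analytic area form $\sigma_*$ on $\Sigma$. Call a smooth pair $\xi=(\eta,\sigma)$ *admissible* if it lies in a small fixed $C^3$ neighborhood of $(\eta_*,\sigma_*)$, $\eta$ is closed, and $\eta$ has zero integral between its two zeros along a path near the connection. Define the area preserving field $Y$ by $\iota_Y\sigma=\eta$.

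**Lemma 3.** *(a) For admissible $\xi$, the field $Y$ has two hyperbolic saddles, and every forward orbit not tending to a saddle meets $\Gamma$. In the coordinate $\int\eta$, the return map is $E_\lambda$. The vector $\lambda$ is the image of the class of $\eta$ under a fixed linear isomorphism $H^1(\Sigma;\mathbb R)\to\mathbb R^4$.*

*(b) With constants independent of $\xi$, the return time $R$ satisfies*
$$c\rho\le R\le C\rho,\qquad\int_0^{R}|\eta|^2\,dt\le C .$$

*(c) There is an analytic family $\eta_\lambda$, with $\lambda$ in an open set, such that $(\eta_\lambda,\sigma_*)$ is admissible and has return map $E_\lambda$.*

*Proof.* (a) The saddles, the transversality of $\Gamma$ and compact pieces of separatrices persist under perturbation. The connection persists because the two saddles lie on the same level of a local primitive of $\eta$. The other incoming separatrices cut $\Gamma$ into three arcs. These return by translations in the same arrangement as before, so the return map has the form $E_\lambda$.

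Each $\lambda_i$ is the integral of $\eta$ over a cycle made of arcs of $\Gamma$, separatrices and possibly the connection. The homology classes of these cycles do not depend on $\xi$. They are independent, since the four lengths can be varied freely in the flat model.

(b) Near a saddle, $\eta=d(xy)$ in Morse coordinates. There $Y$ is $(x,-y)$ times a function bounded away from zero and infinity. An orbit on a level $xy=\pm e$ needs a time comparable to $\log(1/e)$ to pass, and $\int(x^2+y^2)\,dt$ stays bounded. Each return contains at most two such passages. The rest of it takes bounded time.

(c) Approximate $\eta_*$ by an analytic closed form $\eta_0$, using its harmonic part and an analytic approximation of a primitive of the remainder. Let $\beta_i$ be a harmonic basis of cohomology. Let $u$ be an analytic function taking different values at the two saddles. Consider $\eta_0+\sum t_i\beta_i+c\,du$.

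The integral between its zeros is analytic in $(t,c)$. Its derivative in $c$ is the difference of the values of $u$ at the zeros, which does not vanish. The implicit function theorem gives an analytic $c(t)$ for which the integral is zero. By (a), we may use $\lambda$ in place of $t$ as the parameter. ∎

We can now write down the Hamiltonians. Let $F$ be the mapping torus of the product of $d-2$ cat maps, and let $\kappa>0$ be the entropy of that product. Let $\theta\in\mathbb R/\mathbb Z$ be the suspension coordinate and $\beta$ the invariant symplectic form of the fibers. On $M\times\mathbb R$, where $M=\Sigma\times F$ and $p$ is the last coordinate, put
$$\Omega=\sigma+\beta+(dp+\eta)\wedge d\theta,\qquad H=p\,w,\qquad
w=\begin{cases}(1+|\eta|^2)^{-1},&0<q<1,\\ 1+|\eta|^2,&q>1.\end{cases}\tag{9}$$
The form $\Omega$ is closed and nondegenerate. As in Herman's examples [21], the parameters enter through the symplectic form.

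The level $H=0$ is the compact regular shell $M\times\{0\}$. Since $\iota_{Y+\partial_\theta}\Omega=-dp$, the Hamiltonian field on this shell is
$$X=w\,(Y+\partial_\theta).$$
Its Liouville measure is proportional to $w^{-1}\sigma\wedge\beta^{d-2}\wedge d\theta$.

The TP of this flow can be found exactly. An ergodic measure of the product field $Y+\partial_\theta$ projects to an ergodic measure $\nu$ of $Y$. Let $\ell(\nu)$ be the largest exponent of $\nu$. It has positive values $\ell_1,\ell_2$ at the two saddles. It vanishes for every other $\nu$, because the flow direction has exponent zero and area is preserved. The surface flow has zero entropy.

Thus the measure upstairs has $\chi=\kappa+\ell(\nu)$ and entropy at most $\kappa$. Entropy $\kappa$ is attained by almost every ergodic component of $\nu\times\mathrm{vol}_F$.

The time change divides the entropy, by Abramov's formula, and also the exponents by $\tau(\nu)=\int w^{-1}d\nu$. Therefore
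$$P(q)=\sup_{\nu\ \mathrm{ergodic}}\frac{(1-q)\kappa-q\,\ell(\nu)}{\tau(\nu)} .\tag{10}$$
Write $\bar\sigma$ for normalized area and put
$$P_+=(1-q)\kappa,\qquad P_-(\xi)=\max\Big\{\frac{P_+}{\tau(\bar\sigma)},\ P_+-q\ell_1,\ P_+-q\ell_2\Big\}.$$
The function $P_-$ is continuous. By the choice of $w$, we have $\tau(\bar\sigma)>1$ when $P_+>0$, and $\tau(\bar\sigma)<1$ when $P_+<0$. Hence $P_-(\xi)<P_+$ in both ranges.

**Lemma 4.** *Let $\xi=(\eta,\sigma)$ be admissible, with return map $E_\lambda$.*

*(a) If $E_\lambda$ is minimal and uniquely ergodic, then $P(q)=P_-(\xi)$.*

*(b) If $\lambda$ is as in Lemma 2, then $P(q)\ge P_+-C/K$, with $C$ independent of $\xi$ and $K$.*

*(c) Suppose that Lebesgue measure is ergodic for $E_\lambda$. Let $b\ge0$ be a smooth function on $\Sigma$, not identically zero. Then the Hamiltonian flow of $(\eta,(1+sb)\sigma)$ is ergodic for all but countably many small $s$.*

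*Proof.* (a) An ergodic measure of $Y$ which is not a saddle mass induces a finite invariant measure of $E_\lambda$, so it equals $\bar\sigma$. Apply (10), noting that $w=1$ at the saddles.

(b) By Lemma 3(b), the measure of Lemma 2 suspends to an invariant probability of $Y$. This probability has no mass at the saddles, and its mean of $|\eta|^2$ is at most $C/K$. Some nonatomic ergodic component $\nu$ obeys the same bound. Since $|w^{-1}-1|\le|\eta|^2$, we get $|\tau(\nu)-1|\le C/K$. Also $\ell(\nu)=0$, so (10) gives the claim.

(c) The return map of the Hamiltonian flow to $\theta=0$ is the product of the time-one map of the surface flow with the mixing cat maps. It suffices to make that time-one map ergodic.

The new return time to $\Gamma$ is $R+sg$, where $g=\int_0^Rb\,dt$ is integrable, nonnegative and not almost everywhere zero. The time-one map of an ergodic flow fails to be ergodic only if the flow has an eigenfrequency $2\pi k$ with $k\in\mathbb Z\setminus\{0\}$. In that case
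$$u\circ E_\lambda=e^{2\pi ik(R+sg)}\,u$$
for a measurable $u$ of modulus one.

Suppose that this holds for two values $s,s'$ with the same $k$, and divide the two equations. Then $2\pi k(s-s')$ is an eigenfrequency of the special flow with roof $g$ over the map induced on $\{g>0\}$. That flow preserves a finite measure and has only countably many eigenfrequencies. So each $k$ excludes only countably many $s$. ∎

Ergodicity is a $G_\delta$ condition on $\xi$. To see this, fix a dense sequence $g_i$ of continuous functions on $M$. Let $O_k$ be the open set of systems for which, at some time $t$, the averages of $g_1,\dots,g_k$ over $[0,t]$ are within $1/k$ of their Liouville means in $L^2$. By the mean ergodic theorem, the ergodic systems form the set $\bigcap_kO_k$.

*Proof of Theorem 2.* Use the family $(\eta_\lambda,(1+s)\sigma_*)$ with parameters $(\lambda,s)$. By Lemma 4, with $b=1$, the ergodic parameters with $P(q)=P_-(\xi)$ are dense. By Lemmas 2 and 4, so are the ergodic parameters with $P(q)>P_+-\varepsilon$, for each $\varepsilon>0$. Hence $G$ is a dense $G_\delta$, and the restriction of $P(q)$ to $G$ is discontinuous at every point.

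If (a) were false, the continuous functions $\xi\mapsto\mathbb E\arctan Q_n(\xi)$ would converge to $\arctan P(q)$ everywhere on $G$. But $G$ is completely metrizable. By Baire's theorem, a pointwise limit of continuous functions on $G$ has a point of continuity. This proves (a).

For (b), fix a rational $q$ in the range and an integer $j\ge1$. The set of $\xi$ for which $\frac1n\log Z_n(q)>P_+-1/j$ for some $n\ge j$ is open. It is dense by Theorem 1 and Lemma 4(b). On the intersection of all these sets,
$$\limsup_n\tfrac1n\log Z_n(q)\ge(1-q)\kappa .$$
This inequality extends to all $q$ in the range, since the functions $\frac1n\log Z_n$ are uniformly Lipschitz in $q$. Intersect further with $G$ and with the residual set where $E_\lambda$ is minimal and uniquely ergodic. There $P(q)=P_-<(1-q)\kappa$. ∎

*Proof of Theorem 3.* Shrink the admissible neighborhood so that $P_-\le P_+-3\gamma$ throughout, for some $\gamma>0$. Consider admissible ergodic systems with minimal return map. Call such a system *low* if $P(q)\le P_+-3\gamma$, and *high* if $P(q)\ge P_+-\gamma$.

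We claim that the type can be changed almost invisibly. Given a low or high $\xi$, a time $T$ and $\varepsilon>0$, every $C^\infty$ neighborhood of $\xi$ contains systems of both types whose records up to time $T$ are within $\varepsilon$ of that of $\xi$ in total variation.

Take a short interval $J\subset\Gamma$, of $\eta$-length $|J|$. For each of the finitely many towers over $J$, take its central orbit segment and close it up inside $J$. These simple closed curves avoid the saddles and the connection. They generate $H_1(\Sigma)$ [19]: any loop can be moved off the connection, and its crossings of the sides of the towers can then be slid along the flow into $J$.

The set of points of $\Sigma$ that meet these curves within time $T$ has area $O(T|J|)$, since the orbit segments contribute zero area. Choose $J$ short, and then a thin closed neighborhood $U$ of the curves, disjoint from the saddles and the connection. We can arrange that a trajectory passes over $U$ within time $T$ with probability less than $\varepsilon/2$.

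The Poincaré duals of the curves are represented by closed forms supported in $U$, and they span $H^1(\Sigma;\mathbb R)$. Adding small combinations of these forms to $\eta$ preserves admissibility. By Lemma 3(a), it moves $\lambda$ over a full neighborhood. Choose the new $\lambda$ uniquely ergodic, or as in Lemma 2 with $K$ large. Then apply Lemma 4(c) with $b$ supported in $U$.

This produces a system of either prescribed type, arbitrarily close to $\xi$. Its vector field is unchanged except over $U$, and its Liouville density is uniformly close to the old one. The claim follows.

Suppose now that $Q_T$ converges in probability to $P(q)$ for every ergodic admissible system. Construct inductively systems $\xi_k$, alternately low and high, and increasing times $T_k$, as follows. Given $\xi_k$, choose $T_k$ so that
$$\mathrm{Prob}_{\xi_k}\big(|Q_{T_k}-P(q;\xi_k)|<\gamma/2\big)>0.9 .$$
By the claim, choose $\xi_{k+1}$ of the opposite type, with record up to time $T_k$ within $2^{-k}/10$ of that of $\xi_k$. Make the perturbations so small that the sequence converges in $C^\infty$ to an admissible $\xi$, and that all terms after $\xi_k$ remain in a closed neighborhood of $\xi_k$ contained in $O_k$. Then $\xi$ is ergodic.

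The laws of the records converge weakly, and total variation distance is lower semicontinuous under weak convergence. So the records of $\xi$ and $\xi_k$ up to time $T_k$ differ by at most $\sum_{j\ge k}2^{-j}/10\le0.1$.

Under $\xi$, with probability above $0.8$, the value $Q_{T_k}$ is therefore below $P_+-5\gamma/2$ for every low index $k$. With probability above $0.8$, it is above $P_+-3\gamma/2$ for every high index. It cannot converge in probability to a constant, which is a contradiction. ∎

For $d=3$ these conclusions also hold with the conventions of Ref. [1], where only the largest exponent is used. Scale $\sigma_*$ so that $\ell_1,\ell_2>\kappa$. The only change in (10) is that a saddle contributes $\kappa-q\ell_i$, which is still less than $P_+$.

Moreover, in an ergodic member of the family, a typical tangent vector aligns with the unstable direction of the cat map. The time average of its stretching factor over a window $t$, raised to the power $1-q$, tends to the Liouville average of the same quantity along that direction. This average is continuous in $\xi$. Theorem 2(a) thus applies to the original single-trajectory prescription as well.

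For smooth ergodic Hamiltonian flows on compact regular shells with three or more degrees of freedom, the count is now complete. One limit suffices when $q\le0$ or $q=1$. For every other $q$ exactly two are needed, and (8) attains this number. Formula (8) also holds for two degrees of freedom, but our lower bound does not cover that case. We give no rate of convergence, and we do not treat singular or noncompact shells, such as those of the numerical examples in Ref. [1].
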